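\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\lambda}
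\newcommand{\eps}{\varepsilon}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Sys}[1]{\textup{(S$_{#1}$)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Self-adjoint extensions without the Atkinson condition]
{Self-adjoint extensions for discrete symplectic systems on arbitrary
intervals without the Atkinson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A06; Secondary 47B25, 39A70, 47B39, 39A12}
\keywords{Discrete symplectic system; linear relation; self-adjoint extension;
Atkinson condition; deficiency index; Friedrichs extension; Krein--von Neumann extension}

\begin{abstract}
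We describe by boundary conditions the self-adjoint and the maximal dissipative extensions of the
minimal linear relation of an arbitrary discrete symplectic system. No definiteness condition is
imposed, both endpoints may be singular, and the deficiency indices may differ. The conditions are
built from square summable solutions for a nonreal spectral parameter. A real parameter does not
suffice: for every pair of deficiency indices outside the limit circle case we construct a system
with no nontrivial square summable solution for any real parameter. Finally, the Friedrichs and
Krein--von Neumann extensions are identified whenever they are defined. The boundary conditions of
the Friedrichs extension can be coupled.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We study the extensions of the minimal linear relation $\Tmin$ generated by the discrete symplectic
system
\begin{equation}\tag{S$_\la$}\label{Sla}
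 z_k=(I-\la\cJ\Psi_k)\,\cS_k\,z_{k+1},\quad k\in\cI,\qquad
 \cJ:=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\end{equation}
Here $\la\in\C$, the set $\cI$ is any interval of integers, and the complex $2n\times2n$
coefficients satisfy
\begin{equation}\label{E:hyp}
 \cS_k^*\cJ\cS_k=\cJ,\qquad \Psi_k=\Psi_k^*\ge0,\qquad \Psi_k\cJ\Psi_k=0 .
\end{equation}
These conditions define the class of systems, and they are our only standing assumption. An
equivalent form of \eqref{Sla} is $\sL(z)_k=\la\Psi_kz_k$, where $\sL(z)_k:=\cJ(z_k-\cS_kz_{k+1})$.

Zem\'anek and Clark \cite[Theorem~3.3]{ZC16} characterized the self-adjoint extensions of $\Tmin$ by
two matrices $M,L$ and a family of square summable solutions, following a method of Sun \cite{Sun}.
They assume that $\cI$ has a finite left endpoint, that the deficiency indices are equal, and that
the strong Atkinson (definiteness) condition holds. The last assumption is used throughout their
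proof: it selects one representative in each equivalence class, and it allows two elements of the
maximal relation to be patched together. They later treated the problem by boundary triplets
\cite{ZC22}. For definite linear Hamiltonian difference systems, including those with two singular
endpoints, the corresponding result is due to Ren and Shi \cite{RS}.

Systems that are not definite are better understood in continuous time. Lesch and Malamud \cite{LM}
related their deficiency indices to the number of square integrable solutions. Mogilevskii
\cite{Mog} described their extensions by a multivalued boundary map when one endpoint is regular,
and he allowed unequal indices. For systems with distributional coefficients, Ghatasheh and Weikard
\cite{GW} gave boundary conditions formed from elements of the defect spaces on the whole interval.
Our preparatory Lemmas~\ref{L:adj}--\ref{L:inertia} contain discrete counterparts of several results
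in \cite{LM,Mog}.

Our main result, Theorem~\ref{T:main}, removes all three assumptions from
\cite[Theorem~3.3]{ZC16}. It uses only solutions that are square summable near one endpoint, gives
the deficiency indices, and provides a normal form in which the boundary conditions are unique. If
the indices differ, no self-adjoint extension exists, and the theorem describes the maximal
dissipative ones. In the proof, patching is replaced by a duality argument and by the standard
reduction of linear symplectic algebra.

Two questions then remain. The first is whether the solutions can always be taken for a real value
of $\la$. In \cite[Remark~3.4]{ZC16}, as in the work of Wang, Sun, and Zettl \cite{WSZ} on
differential operators, a suitable real value is assumed to exist. Theorem~\ref{T:real} shows that
such an assumption cannot be dropped for any deficiency indices admitting a boundary condition at
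infinity, except in the limit circle case. That all these indices occur is known for block Jacobi
matrices from Dyukarev's work \cite{Dyu}; the point here is the absence of solutions on the whole
real line.

The second question is which boundary conditions give the Friedrichs and Krein--von Neumann
extensions. The latter was computed in \cite[Example~3.10]{ZC16} for $n=1$, a finite interval, and a
positive lower bound. The former was described through recessive solutions by Zem\'anek \cite{Z25}
and by Ren and Xu \cite{RX}, in the spirit of Marletta and Zettl \cite{MZ}. These discrete results
concern a half-line and weights of the form $\diag(W_k,0)$, and they rely on disconjugacy and
controllability assumptions. Theorem~\ref{T:FK} determines both extensions under no assumption
except the semiboundedness needed to define them. Recessive solutions are replaced by \emph{pairs}
of solutions, obtained from a two-point version of the classical Olver--Reid construction (see
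\cite[Chapter~3]{AP}). Example~\ref{Ex:coupled} shows that pairs are necessary.

Section~\ref{S:prelim} collects notation and standard facts. Section~\ref{S:main} introduces the
boundary values and states the three theorems with their consequences. The theorems are proved in
Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

Inner products and forms are conjugate linear in the first argument. The Euclidean norm is
$|\cdot|$, and $\C_\pm$ are the open upper and lower half-planes. Matrices may have no rows or no
columns.

Let $\cB$ be a complex vector space with a Hermitian form $[\cdot,\cdot]$. For a subspace $\Lambda$
we write $\Lambda^\perp:=\{\xi\mid[\Lambda,\xi]=0\}$. We call $\Lambda$ \emph{neutral} if
$\Lambda\subseteq\Lambda^\perp$ and \emph{Lagrangian} if $\Lambda=\Lambda^\perp$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{E:CS}
 \text{a nonnegative subspace containing a neutral subspace $\cK$ is contained in $\cK^\perp$.}
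\end{equation}
Suppose that $\dim\cB<\infty$ and that the form is nondegenerate with \emph{inertia} $(r_+,r_-)$,
i.e., with $r_+$ positive and $r_-$ negative squares. We use the following elementary facts; see
\cite{Bog}. A subspace $\Lambda$ is maximal nonnegative if and only if $\Lambda^\perp$ is
nonpositive of dimension $r_-$, and also if and only if $\Lambda$ is nonnegative and $\Lambda^\perp$
is nonpositive. If $\cK$ is neutral of dimension $\kappa$, then $\cK^\perp/\cK$ has inertia
$(r_+-\kappa,r_--\kappa)$, and there is a neutral subspace $\cK'$ giving direct sums
\begin{equation}\label{E:Witt}
 \cB=\cK'\oplus\cK^\perp=\cK\oplus\cK'^{\perp}.
\end{equation}

\begin{lemma}\label{L:red}
Let $\cB$ be finite-dimensional and nondegenerate, and let $\cK$ be neutral. If $\Lambda$ is
Lagrangian or maximal nonnegative, then $\Lambda^{\cK}:=(\Lambda\cap\cK^\perp)+\cK$ has the same
property.
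\end{lemma}

\begin{proof}
Since $\cK\subseteq\cK^\perp$, we have
$(\Lambda^{\cK})^\perp=(\Lambda^\perp+\cK)\cap\cK^\perp=(\Lambda^\perp)^{\cK}$. Moreover, the
operation $\Lambda\mapsto\Lambda^{\cK}$ preserves nonnegativity and nonpositivity.
\end{proof}

\subsection{Discrete symplectic systems}

Let $a\in\Z\cup\{-\infty\}$ and $b\in\Z\cup\{\infty\}$ with $a\le b$. Intervals of indices consist
of integers. We put $\cI:=[a,b)$ and $\cI^+:=[a,b]$, fix $c\in\cI^+$, and write $\cI_a:=[a,c)$ and
$\cI_b:=[c,b)$. The letter $e$ always stands for $a$ or $b$. Sequences are $\C^{2n}$-valued and
defined on $\cI^+$; restrictions are denoted by the same symbol. The trivial case $a=b$ is allowed,
so that every statement can also be applied to the system restricted to $\cI_e$.

The equation $\sL(z)=\Psi(\la z+f)$ means
\begin{equation}\label{E:step}
 \cS_kz_{k+1}=z_k+\cJ\Psi_k(\la z_k+f_k),\qquad k\in\cI .
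\end{equation}
Since $(I+\la\cJ\Psi_k)^{-1}=I-\la\cJ\Psi_k$, it has exactly one solution with a given value at a
given point of $\cI^+$. It also implies
\begin{equation}\label{E:shift}
 \Psi_k\cS_kz_{k+1}=\Psi_kz_k .
\end{equation}
Put $(z,w)_k:=z_k^*\cJ w_k$, also for matrix-valued sequences. If $\sL(z)=\Psi f$ and
$\sL(w)=\Psi g$, then \eqref{E:hyp} and \eqref{E:step} give the Lagrange identity
\begin{equation}\label{E:Lag}
 (z,w)_{k+1}-(z,w)_k=f_k^*\Psi_kw_k-z_k^*\Psi_kg_k .
\end{equation}
In particular, if $\nu\in\R$, if $\chi$ solves \Sys{\nu}, and if $\sL(z)=\Psi(\nu z+f)$, then
\begin{equation}\label{E:moment}
 (\chi,z)_s-(\chi,z)_t=\sum_{s\le k<t}\chi_k^*\Psi_kf_k .
\end{equation}

Let $\ell^2_\Psi$ be the space of sequences with $\|z\|^2:=\ip zz<\infty$, where
$\ip zw:=\sum_{k\in\cI}z_k^*\Psi_kw_k$. Its quotient by the sequences of norm zero is a Hilbert
space $\cH$, in which the finitely supported sequences are dense. The class of $z$ is $\tilde z$. We
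denote by $\cQ_e(\la)$ the space of solutions of \eqref{Sla} that are square summable over $\cI_e$.

The \emph{null space} of the system is
\[
 \cN:=\{z\mid \sL(z)=0,\ \Psi z=0\text{ on }\cI\}.
\]
For each $\la$ it is the set of solutions of \eqref{Sla} of norm zero. A decreasing family of
finite-dimensional spaces stabilizes, so we can fix a finite interval $\cI_0=[s_0,t_0)\subseteq\cI$
with $s_0\le c\le t_0$ such that
\begin{equation}\label{E:I0}
 \text{every solution $\chi$ of \eqref{Sla} with $\Psi\chi=0$ on $\cI_0$ belongs to $\cN$.}
\end{equation}
The choice does not depend on $\la$, because such a $\chi$ solves \Sys{0} on $\cI_0$. Thus the
strong Atkinson condition of \cite{ZC16} says exactly that $\cN=\{0\}$. We do not assume it.

\begin{remark}\label{R:Ham}
Our results also cover the linear Hamiltonian difference systems of \cite{RS,RX},
\[
 \Delta x_k=A_kx_{k+1}+(B_k+\la W^{[2]}_k)u_k,\qquad
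 \Delta u_k=(C_k-\la W^{[1]}_k)x_{k+1}-A_k^*u_k,
\]
where $B_k,C_k$ are Hermitian, $W_k^{[1]},W_k^{[2]}\ge0$, and $E_k:=I-A_k$ is invertible. It
suffices to split each step in two. Put $z_{2k}:=(x_k,u_k)$, $z_{2k+1}:=(x_{k+1},E_k^*u_k)$,
$\Psi_{2k}:=\diag(0,W_k^{[2]})$, $\Psi_{2k+1}:=\diag(W^{[1]}_k,0)$, and
\[
 \cS_{2k}:=\begin{pmatrix}I&-B_k\\0&I\end{pmatrix}\begin{pmatrix}E_k&0\\0&(E_k^*)^{-1}\end{pmatrix},
 \qquad \cS_{2k+1}:=\begin{pmatrix}I&0\\-C_k&I\end{pmatrix}.
\]
Then \eqref{E:hyp} holds, \eqref{E:step} becomes the nonhomogeneous Hamiltonian system, and
$\|z\|^2=\sum_k(x_{k+1}^*W^{[1]}_kx_{k+1}+u_k^*W^{[2]}_ku_k)$ gives its usual norm.
\end{remark}

\subsection{Linear relations}

We recall some facts from \cite[Chapter~1 and Sections~5.3, 5.4]{BHS}; see also \cite{CdS}. A linear
relation $S$ in a Hilbert space $\cH$ is a subspace of $\cH^2$, and $\mul S:=\{f\mid\{0,f\}\in S\}$.
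The sum of two relations as subspaces is denoted by $\widehat+$. The adjoint $S^*$ is the space
$S^\perp$ for the Hermitian form
\begin{equation}\label{E:form}
 [\{h,f\},\{h',f'\}]:=i\big(\ip f{h'}-\ip h{f'}\big).
\end{equation}
A relation is symmetric, self-adjoint, or maximal dissipative if it is, respectively, neutral,
Lagrangian, or maximal nonnegative for this form. Nonnegativity for \eqref{E:form} means
$\im\ip hf\ge0$.

Let $S$ be closed and symmetric. For nonreal $\la$, the space $\ran(S-\la)$ is closed, with
orthogonal complement $\ker(S^*-\bar\la)$. The deficiency indices $d_\pm:=\dim\ker(S^*-\la)$,
$\la\in\C_\pm$, do not depend on $\la$. If they are finite, von Neumann's formula shows that
$S^*/S$ has inertia $(d_+,d_-)$. Self-adjoint extensions exist if and only if $d_+=d_-$.

We write $S\ge\mu$ if $\ip hf\ge\mu\|h\|^2$ for all $\{h,f\}\in S$. In this case let $\nu<\mu$. The
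form $\ft[g,h]:=\ip g{f-\nu h}$, where $g\in\dom S$ and $\{h,f\}\in S$, is closable. The domain
$\cF\subseteq\cH$ of its closure is a Hilbert space under $\ft$, and $\dom S$ is dense in it. The
\emph{Friedrichs extension}
\begin{equation}\label{E:Fdef}
 S_F:=\{\{h,f\}\in S^*\mid h\in\cF\}
\end{equation}
is self-adjoint and satisfies $S_F\ge\mu$. The vector $h=(S_F-\nu)^{-1}f$ is the unique element of
$\cF$ with $\ft[g,h]=\ip gf$ for all $g\in\cF$. For $S\ge0$ the \emph{Krein--von Neumann extension}
is $S_K:=((S^{-1})_F)^{-1}$. Neither extension changes when $S$ is replaced by its closure. If
$\dim\cH<\infty$, then $\cF=\dom S$, and hence
\begin{equation}\label{E:finite}
 S_F=S\,\widehat+\,(\{0\}\times\mul S^*),\qquad S_K=S\,\widehat+\,(\ker S^*\times\{0\}).
\end{equation}
The next lemma is the convergence of Galerkin's method in the form we need.

\begin{lemma}\label{L:Gal}
Let $\cH_1\subseteq\cH_2\subseteq\cdots$ be finite-dimensional subspaces of $\cH$. Let
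$S_j\subseteq\cH_j^2$ be an increasing sequence of relations with $S:=\bigcup_jS_j\ge\mu$, and form
the extensions of $S_j$ in $\cH_j$. Then
\[
 ((S_j)_F-\nu)^{-1}f\to(S_F-\nu)^{-1}f\qquad\text{for }\nu<\mu\text{ and }f\in\textstyle\bigcup_j\cH_j .
\]
If $\mu=0$, the same holds for the Krein--von Neumann extensions.
\end{lemma}

\begin{proof}
For $f\in\cH_j$ the left-hand side is the $\ft$-orthogonal projection of the right-hand side onto
$\dom S_j$. These spaces increase and their union is dense in $\cF$, which proves the first claim.
For the second, apply the first to the relations $S_j^{-1}$ at the point $\nu^{-1}<0$, and use the
identity $(A-\nu)^{-1}=-\nu^{-1}-\nu^{-2}(A^{-1}-\nu^{-1})^{-1}$ for self-adjoint $A\ge0$.
\end{proof}

\section{Main results}\label{S:main}

Let $\cD$ be the space of all $z\in\ell^2_\Psi$ such that $\sL(z)=\Psi f$ for some
$f\in\ell^2_\Psi$. The class $\tau z:=\tilde f$ is determined by $z$. We put
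$\pi z:=\{\tilde z,\tau z\}$, so that $\ker\pi=\cN$. Let $\cD_0$ consist of those $z\in\cD$ that
vanish for $k\le s$ and for $k\ge t$, with some $s,t\in\cI^+$. As in \cite{ZC16},
\[
 \Tmax:=\pi\cD,\qquad T_0:=\pi\cD_0,\qquad \Tmin:=\overline{T_0}.
\]
For a finite left endpoint the following lemma is \cite[Theorem~5.10]{CZ15}. We include the usual
argument, which works on every interval.

\begin{lemma}\label{L:adj}
We have $T_0^*=\Tmax$. Hence $\Tmin=\Tmax^*$ is closed and symmetric.
\end{lemma}

\begin{proof}
Identity \eqref{E:Lag} gives $\Tmax\subseteq T_0^*$. Let $\{\tilde w,\tilde g\}\in T_0^*$, and
choose $y$ with $\sL(y)=\Psi g$. Let $f$ be supported in a finite interval $[s,t)\subseteq\cI$, and
suppose that $\sum_k\chi_k^*\Psi_kf_k=0$ for all solutions $\chi$ of \Sys{0}. By \eqref{E:moment},
the solution of $\sL(z)=\Psi f$ with $z_s=0$ satisfies $z_t=0$, so $z\in\cD_0$. Therefore
$\ip wf=\ip gz=\sum_ky_k^*\Psi_kf_k$.

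Thus, on finitely supported sequences, the functional $f\mapsto\sum_k(w_k-y_k)^*\Psi_kf_k$ vanishes
on the common kernel of the functionals given by a basis of solutions. It is then a linear
combination of them, i.e., $\Psi(w-y-\chi)=0$ for a solution $\chi$ of \Sys{0}. Hence
$\{\tilde w,\tilde g\}=\pi(y+\chi)$.
\end{proof}

Let $\cD_e$ be the space $\cD$ of the system restricted to $\cI_e$. For $z,w\in\cD_e$ the number
$(z,w)_e$ exists by \eqref{E:Lag}; it is understood as a limit if $e$ is infinite. Define
\[
 \cB_e:=\cD_e\big/\{z\in\cD_e\mid(w,z)_e=0\text{ for all }w\in\cD_e\},
\]
and let $\gamma_e:\cD_e\to\cB_e$ be the quotient map. If $e$ is finite, we identify $\cB_e$ with
$\C^{2n}$ and $\gamma_ez$ with $z_e$. The space $\cB:=\cB_a\times\cB_b$ carries the nondegenerate
Hermitian form
\[
 [(\gamma_ay,\gamma_bz),(\gamma_ay',\gamma_bz')]:=-i\,(y,y')_a+i\,(z,z')_b,
\]
and each $\cB_e$ carries the corresponding summand. For $z\in\cD$ put
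$\gamma z:=(\gamma_az,\gamma_bz)$. By \eqref{E:Lag},
\begin{equation}\label{E:Green}
 [\pi z,\pi w]=[\gamma z,\gamma w],\qquad z,w\in\cD .
\end{equation}
In particular $\cK:=\gamma\cN$ is neutral. We put $\kappa:=\dim\cK$. If an endpoint is finite, then
$\kappa=\dim\cN$. The map $\gamma$ need not be onto, and the next lemma, which replaces the patching
lemma, identifies the obstruction.

\begin{lemma}\label{L:dual}
We have $(\gamma\cD)^\perp=\cK$ and $\pi^{-1}\Tmin=\gamma^{-1}\cK=\cN+\ker\gamma$. In particular,
$\Tmin=\pi(\ker\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{E:Green}, $\cK\subseteq(\gamma\cD)^\perp$. Conversely, let $y\in\cD_a$ and $z\in\cD_b$
satisfy $(\gamma_ay,\gamma_bz)\in(\gamma\cD)^\perp$. The space $\cD$ is the kernel of the map
$(w^a,w^b)\mapsto w^b_c-w^a_c$ on $\cD_a\times\cD_b$. The conjugate linear functional
$(w^b,z)_b-(w^a,y)_a$ vanishes on this kernel, so it equals $(w^b_c-w^a_c)^*\cJ\xi$ for some
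$\xi\in\C^{2n}$. Let $\chi$ solve \Sys{0} with $\chi_c=\xi$. Then
\begin{equation}\label{E:dual}
 (w,z)_b=(w,\chi)_c\quad(w\in\cD_b),\qquad (w,y)_a=(w,\chi)_c\quad(w\in\cD_a).
\end{equation}
Fix $k\in\cI_b$, and let $g$ be supported at $k$ with $g_k=\chi_k$. Let $w\in\cD_b$ be the solution
of $\sL(w)=\Psi g$ that vanishes from $k+1$ on. By \eqref{E:dual} and \eqref{E:Lag},
$0=(w,\chi)_c=-\chi_k^*\Psi_k\chi_k$. For $k\in\cI_a$ we argue in the same way with the solution
that vanishes up to $k$. Thus $\chi\in\cN$. Consequently $(w,\chi)_k$ is constant for every
$w\in\cD_e$, and \eqref{E:dual} gives $(\gamma_ay,\gamma_bz)=\gamma\chi\in\cK$.

Finally, by Lemma~\ref{L:adj} and \eqref{E:Green}, an element $z\in\cD$ satisfies $\pi z\in\Tmin$ if
and only if $\gamma z\in(\gamma\cD)^\perp$.
\end{proof}

\begin{lemma}\label{L:inertia}
The following hold.
\begin{enumerate}
\item[(i)] $\gamma_e\cQ_e(\la)=\cB_e$ for every $\la\in\C\setminus\R$.
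\item[(ii)] $\gamma\cD=\cK^\perp$, and $\cB$ has inertia $(d_++\kappa,d_-+\kappa)$, where $d_\pm$
 are the deficiency indices of $\Tmin$.
\item[(iii)] The numbers $q^e_\pm:=\dim\cQ_e(\la)$, $\la\in\C_\pm$, do not depend on $\la$, and
 $\cB_e$ has inertia $(q^e_+-n,q^e_--n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cH_e$, $\cN_e$, $\Tmin^e$, $\Tmax^e$ refer to the system on $\cI_e$. Note that
\begin{equation}\label{E:ker}
 \ker(\Tmax^e-\la)\cong\cQ_e(\la)/\cN_e .
\end{equation}

(i) Let $Y:=\{\tau y-\la\tilde y\mid y\in\cD_e,\ \gamma_ey=0\}\subseteq\cH_e$. By Lemma~\ref{L:dual}
on $\cI_e$, the space $Y$ contains $\ran(\Tmin^e-\la)$. This range is closed, and it has finite
codimension by \eqref{E:ker}. Hence $Y$ is closed. It contains every finitely supported sequence,
because \eqref{E:step} can be solved with zero data near $e$. So $Y=\cH_e$. Given $z\in\cD_e$, we
can therefore choose $y\in\cD_e$ with $\gamma_ey=0$ and $\tau y-\la\tilde y=\tau z-\la\tilde z$.
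Then $z-y\in\cQ_e(\la)$ and $\gamma_e(z-y)=\gamma_ez$.

(ii) By (i), $\dim\cB<\infty$, so Lemma~\ref{L:dual} gives $\gamma\cD=\cK^\perp$. It also gives
$\Tmax/\Tmin\cong\cD/\gamma^{-1}\cK\cong\cK^\perp/\cK$, and this isomorphism preserves the forms by
\eqref{E:Green}. Now compare the inertias.

(iii) Apply (ii) on $\cI_e$. The endpoint $c$ is finite, so there $\kappa=\dim\cN_e$. By
\eqref{E:ker}, the boundary space of $\cI_e$ has inertia $(\dim\cQ_e(\la),\dim\cQ_e(\bar\la))$ for
every $\la\in\C_+$. It is the orthogonal sum of $\cB_e$ and of $\C^{2n}$ with the form $\pm i\cJ$,
whose inertia is $(n,n)$.
\end{proof}

Accordingly, we put
\[
 m_e:=q^e_++q^e_--2n=\dim\cB_e,\qquad r_\pm:=q^a_\pm+q^b_\pm-2n,
\]
so that $\cB$ has inertia $(r_+,r_-)$. A \emph{frame at $e$} is a $2n\times m_e$ matrix solution
$\varphi^e$ with columns in $\cQ_e(\la_e)$, for some $\la_e\in\C$, such that
\[
 \Omega_e:=(\varphi^e,\varphi^e)_e\quad\text{is invertible.}
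\]
Equivalently, $\gamma_e$ maps the columns to a basis of $\cB_e$. By Lemma~\ref{L:inertia}(i),
\emph{for every nonreal $\la_e$ a frame can be selected from any basis of $\cQ_e(\la_e)$}. At a
finite endpoint we may take the solution with $\varphi^e_e=\cJ$; then $\Omega_e=\cJ$ and
$(\varphi^e,z)_e=z_e$.

Given frames and matrices $M\in\C^{l\times m_a}$ and $L\in\C^{l\times m_b}$, define
\begin{equation}\label{E:TML}
 T_{M,L}:=\big\{\pi z\mid z\in\cD,\ M(\varphi^a,z)_a=L(\varphi^b,z)_b\big\}.
\end{equation}
We call the pair $(M,L)$ \emph{reduced} if every $z\in\cN$ satisfies the boundary condition in
\eqref{E:TML}. This means that the condition does not depend on the representative $z$ of $\pi z$.

\begin{theorem}\label{T:main}
Let \eqref{E:hyp} hold on an arbitrary discrete interval, and let $\varphi^a,\varphi^b$ be frames.
\begin{enumerate}
\item[(i)] The deficiency indices of $\Tmin$ are $d_\pm=r_\pm-\kappa$. In particular, self-adjoint
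 extensions exist if and only if $r_+=r_-$.
\item[(ii)] Let $r_+=r_-=:r$. The self-adjoint extensions of $\Tmin$ are exactly the relations
 $T_{M,L}$, where $M\in\C^{r\times m_a}$ and $L\in\C^{r\times m_b}$ satisfy
 \begin{equation}\label{E:sa}
  \rank(M,L)=r,\qquad M\Omega_aM^*-L\Omega_bL^*=0 .
 \end{equation}
\item[(iii)] For arbitrary $r_\pm$, the maximal dissipative extensions of $\Tmin$ are exactly the
 relations $T_{M,L}$, where $M\in\C^{r_-\times m_a}$ and $L\in\C^{r_-\times m_b}$ satisfy
 \begin{equation}\label{E:diss}
  \rank(M,L)=r_-,\qquad i\,(M\Omega_aM^*-L\Omega_bL^*)\ge0 .
 \end{equation}
\item[(iv)] In \textup{(ii)} and \textup{(iii)} every extension is given by a reduced pair, and this
 pair is unique up to $(M,L)\mapsto(CM,CL)$ with $C$ invertible. If $\kappa=0$, all pairs are
 reduced. If $\kappa>0$, every extension is also given by a pair that is not reduced.
\end{enumerate}
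\end{theorem}

For $a=0$ we have $q^a_\pm=2n$ and $r_\pm=q^b_\pm$. The frame with $\varphi^a_0=\cJ$ gives the
following statement, which for $\cN=\{0\}$ contains \cite[Theorem~3.3]{ZC16}.

\begin{corollary}\label{C:half}
Let $a=0$ and $q^b_+=q^b_-=:q$. Then $d_\pm=q-\dim\cN$. The self-adjoint extensions of $\Tmin$ are
exactly the relations $\{\pi z\mid z\in\cD,\ Mz_0=L(\varphi^b,z)_b\}$, where $M\in\C^{q\times2n}$
and $L\in\C^{q\times(2q-2n)}$ satisfy $\rank(M,L)=q$ and $M\cJ M^*=L\Omega_bL^*$.
\end{corollary}

\begin{example}
Let $n=1$, $\cS_k=I$, $\Psi_k=\diag(1,0)$, and $z=(x,u)$. Then $x$ is constant for $z\in\cD$, and
$\cN$ is spanned by $(0,1)$. On $\cI=\Z$ we have $q^e_\pm=1$ and $\cB=\{0\}$. Thus
$\kappa=0<\dim\cN$, and $\kappa$ cannot be replaced by $\dim\cN$ in Theorem~\ref{T:main}(i).

On a nonempty finite interval we have $r=2$ and $\kappa=d_\pm=1$. Fix $\alpha\in\R$. For all
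$\beta\in\R$ the separated conditions $u_a=(\alpha+\beta)x_a$, $u_b=\beta x_b$ define one and the
same self-adjoint extension. Its reduced conditions are $x_a=x_b$, $u_a-u_b=\alpha x_a$.
\end{example}

We turn to real values $\nu$ of the parameter. A frame with columns in $\cQ_e(\nu)$ exists if and
only if the form $(\cdot,\cdot)_e$ has rank $m_e$ on $\cQ_e(\nu)$. On this space the form equals
$(\cdot,\cdot)_c$, so its rank is at least $2\dim\cQ_e(\nu)-2n$. Hence the condition
$\dim\cQ_e(\nu)=q^e_+=q^e_-$ of \cite[Remark~3.4]{ZC16} is sufficient.

Consider $\cI=[0,\infty)$. By Lemma~\ref{L:inertia}, $n\le q^b_\pm\le2n$. If one of these numbers
equals $2n$, then all solutions are square summable for every $\la\in\C$ by
\cite[Theorem~4.17]{SHZ}, and every real $\nu$ can be used. In each of the remaining cases there may
be no real-parameter solution to use.

\begin{theorem}\label{T:real}
Let $q_+,q_-$ be any integers with $n\le q_\pm\le2n-1$. There is a system on $[0,\infty)$ satisfying
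\eqref{E:hyp} and the strong Atkinson condition such that
\[
 q^b_\pm=q_\pm\qquad\text{and}\qquad \cQ_b(\nu)=\{0\}\quad\text{for every }\nu\in\R .
\]
If $q_+=q_-$, its coefficients can be chosen real.
\end{theorem}

Now we describe the Friedrichs extension $T_F$ and the Krein--von Neumann extension $T_K$ of
$\Tmin$. For $s,t\in\cI^+$ with $s\le c\le t$ define the following subspaces of
$\C^{2n}\times\C^{2n}$, where $y$ runs over sequences on $[s,t]$:
\begin{align*}
 R^F_{s,t}&:=\{(y_s,y_t)\mid \Psi_ky_k=0\text{ and }\sL(y)_k\in\ran\Psi_k\text{ for }s\le k<t\},\\
 R^K_{s,t}&:=\{(y_s,y_t)\mid y_s=\cS_s\cS_{s+1}\cdots\cS_{t-1}\,y_t\}.
\end{align*}
For $X\in\{F,K\}$ and $\nu\in\R$ put
\[
 \cP^X_{s,t}(\nu):=\{(\psi^a,\psi^b)\mid\psi^a,\psi^b\text{ solve \Sys{\nu}},\
 (\psi^a_s,\psi^b_t)\in R^X_{s,t}\}.
\]
These spaces are computed from finitely many coefficients by linear algebra. We identify a pair of
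solutions with its value at $c$, and we take limits of subspaces in the Grassmannian of $\C^{4n}$.
If $a$ is finite, then $s\to a$ means $s=a$, and similarly for $b$. The essential spectrum
$\sigma_{\rm ess}$ of a self-adjoint relation is that of its operator part, and
$\inf\emptyset=\infty$.

\begin{theorem}\label{T:FK}
Let \eqref{E:hyp} hold on an arbitrary discrete interval. Suppose that either
\begin{enumerate}
\item[(F)] $\Tmin$ is bounded below, $X=F$, and $\nu<\inf\sigma_{\rm ess}(T_F)$; or
\item[(K)] $\Tmin\ge0$, $X=K$, and $\nu<0$.
\end{enumerate}
Then the spaces $\cP^X_{s,t}(\nu)$ have dimension $2n$. As $s\to a$ and $t\to b$, they converge to a
subspace $\cP^X(\nu)\subseteq\cQ_a(\nu)\times\cQ_b(\nu)$. For $z\in\cD$ we have $\pi z\in T_X$ if
and only if
\begin{equation}\label{E:FK}
 (\psi^a,z)_a=(\psi^b,z)_b\qquad\text{for all }(\psi^a,\psi^b)\in\cP^X(\nu).
\end{equation}
\end{theorem}

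On a finite interval, \eqref{E:FK} says that $(z_a,z_b)\in R^X_{a,b}$, since this space is
Lagrangian by the proof below. In particular, $T_K$ is then given by $z_a=\cS_a\cdots\cS_{b-1}z_b$.
This extends \cite[Example~3.10]{ZC16} to all $n$, to lower bound zero, and to systems that are not
definite. For $T_F$, a single weight of maximal rank is enough to separate the conditions.

\begin{corollary}\label{C:sep}
Assume \textup{(F)}. If $\rank\Psi_k=n$ for some $k\in\cI$, then $\cP^F(\nu)=\cP_a\times\cP_b$ with
$\dim\cP_e=n$, and $T_F$ is given by the conditions $(\psi,z)_e=0$ for $\psi\in\cP_e$, $e=a,b$.

In particular, let $\cI=[0,\infty)$, $z=(x,u)$, and $\Psi_k=\diag(W_k,0)$ with all $W_k>0$. Then
\[
 T_F=\{\pi z\mid z\in\cD,\ x_0=0,\ (\psi,z)_\infty=0\text{ for all }\psi\in\cP_b\},
\]
where $\cP_b$ is the limit as $t\to\infty$ of the spaces of solutions of \Sys{\nu} with $x_t=0$.
\end{corollary}

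\begin{proof}
If $\rank\Psi_k=n$, then $\cJ\ran\Psi_k=\ker\Psi_k$ by \eqref{E:hyp}. The two conditions at $k$ in
the definition of $R^F_{s,t}$ then say that $y_k\in\ker\Psi_k$ and $\cS_ky_{k+1}\in\ker\Psi_k$. They
do not link $y_k$ with $y_{k+1}$, so $R^F_{s,t}$ is a product of two subspaces when $s\le k<t$. As
$R^F_{s,t}$ is Lagrangian, both factors are neutral and have dimension $n$. Hence $\cP^F_{s,t}(\nu)$
is a product of two $n$-dimensional spaces, and by compactness so is its limit.

In the special case, $R^F_{0,t}=\ker\Psi_0\times\ker(\Psi_{t-1}\cS_{t-1})$ for $t\ge1$. It remains
to apply \eqref{E:shift}.
\end{proof}

Thus the description by recessive solutions needs no controllability. The range of $\nu$ in (F)
cannot be enlarged in general. For the scalar equation $-\Delta^2x_{k-1}=\la x_k$ on $[0,\infty)$
and $\nu=0=\inf\sigma_{\rm ess}(T_F)$, the limit $\cP_b$ is spanned by the solution $x_k\equiv1$,
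which is not square summable. The rank condition in Corollary~\ref{C:sep} cannot be omitted either.

\begin{example}\label{Ex:coupled}
Let $n=2$, $\cI=[0,b)$ with $b\ge4$, and
\[
 \cS_k=\begin{pmatrix}I&-I\\0&I\end{pmatrix},\qquad\Psi_k=\diag(\omega_k\omega_k^*,0),\qquad
 \omega_k=\begin{cases}(1,0)^\top,&k\text{ even},\\(1,1)^\top,&k\text{ odd}.\end{cases}
\]
This is the equation $-\Delta^2x_{k-1}=\la\,\omega_k\omega_k^*x_k$ with $u_k=\Delta x_{k-1}$.
Summation by parts gives $\ip{\tilde z}{\tau z}=\sum_k|u_{k+1}|^2$ on $\cD_0$, so $\Tmin\ge0$. For
$z\in\cN$ the functions $\omega_0^*x_k$ and $\omega_1^*x_k$ are affine in $k$ and have two zeros
each. Hence $\cN=\{0\}$.

Let $b<\infty$. The sequences defining $R^F_{0,b}$ are those with
\[
 \omega_k^*x_k=0,\qquad u_{k+1}=u_k+\alpha_k\omega_k,\qquad x_{k+1}=x_k+u_{k+1}\qquad(0\le k<b)
\]
for some $\alpha_k\in\C$. Since $\omega_{k+1}^*\omega_k=1$, the initial value $y_0=0$ forces
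$\alpha_0=\dots=\alpha_{b-2}=0$. So $\{\eta\mid(0,\eta)\in R^F_{0,b}\}$ has dimension one, whereas
for a Lagrangian product of two subspaces it has dimension two. By Theorem~\ref{T:main}(iv),
\emph{$T_F$ cannot be given by separated boundary conditions.}

Let $b=\infty$. Put $v_k:=(0,1)^\top$ for even $k$, $v_k:=(-1,1)^\top/\sqrt2$ for odd $k$, and
$x_k:=(\sqrt2-1)^kv_k$ for $k\ge-1$. Then $\omega_k^*x_k=0$ and $v_k^*\Delta^2x_{k-1}=0$. Thus
$y_k:=(x_k,\Delta x_{k-1})$ defines an element of $\cD$ with $\tilde y=0$, and $\pi y\in T_F$ by
\eqref{E:Fdef}. Since $x_0\ne0$, the Friedrichs extension does not satisfy the Dirichlet condition
at the regular endpoint.
\end{example}

\section{Proofs of main results}\label{S:proof}

For a relation $T$ with $\Tmin\subseteq T\subseteq\Tmax$ put $\Lambda(T):=\gamma\pi^{-1}T$. By
Lemmas~\ref{L:dual} and~\ref{L:inertia}(ii), the map $T\mapsto\Lambda(T)$ is an inclusion-preserving
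bijection onto the subspaces between $\cK$ and $\cK^\perp$. Together with \eqref{E:Green} and
$T^*\subseteq\Tmax$, these lemmas also give
\begin{equation}\label{E:corr}
 \pi^{-1}T=\gamma^{-1}\Lambda(T),\qquad \Lambda(T^*)=\Lambda(T)^\perp .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) follows from parts (ii) and (iii) of Lemma~\ref{L:inertia}.

By \eqref{E:CS}, every dissipative extension of $\Tmin$ lies in $\Tmax$, and every nonnegative
subspace of $\cB$ containing $\cK$ lies in $\cK^\perp$. Hence, by \eqref{E:Green} and
\eqref{E:corr}, the map $T\mapsto\Lambda(T)$ sends the maximal dissipative extensions bijectively
onto the maximal nonnegative subspaces of $\cB$ containing $\cK$. It sends the self-adjoint
extensions bijectively onto the Lagrangian subspaces containing $\cK$.

For an arbitrary subspace $\Lambda\subseteq\cB$ put $T_\Lambda:=\pi\gamma^{-1}\Lambda$. This relation
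contains $\pi(\ker\gamma)=\Tmin$, and $\pi^{-1}T_\Lambda=\gamma^{-1}\Lambda+\cN$. Since
$\gamma\cD=\cK^\perp$, we get
\begin{equation}\label{E:reduce}
 \Lambda(T_\Lambda)=(\Lambda\cap\cK^\perp)+\cK=\Lambda^{\cK}.
\end{equation}
By Lemma~\ref{L:red}, $T_\Lambda$ is self-adjoint for every Lagrangian $\Lambda$, and it is maximal
dissipative for every maximal nonnegative $\Lambda$. Each such extension $T$ arises in this way from
exactly one subspace that contains $\cK$, namely from $\Lambda(T)$.

We translate this into matrices. Use $(\varphi^e,z)_e\in\C^{m_e}$ as the coordinate vector of
$\gamma_ez$. If $\gamma_ez=\gamma_e(\varphi^e\xi)$, this vector equals $\Omega_e\xi$. Since
$\Omega_e^*=-\Omega_e$, it follows that
\[
 (z,w)_e=-(\varphi^e,z)_e^*\,\Omega_e^{-1}\,(\varphi^e,w)_e .
\]
So the form on $\cB$ becomes $[\xi,\eta]=i\,\xi^*\Omega^{-1}\eta$, where
$\Omega:=\diag(\Omega_a,-\Omega_b)$. Every subspace of codimension $l$ is $\Lambda=\ker G$ for a
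matrix $G=(M,-L)$ with $l$ independent rows, and $G$ is unique up to an invertible left factor. Then
$T_\Lambda=T_{M,L}$, $\Lambda^\perp=\ran(\Omega G^*)$, and
\[
 [\Omega G^*\xi,\Omega G^*\xi]=-i\,\xi^*(M\Omega_aM^*-L\Omega_bL^*)\,\xi .
\]
Thus \eqref{E:diss} says that $\Lambda^\perp$ is nonpositive of dimension $r_-$, i.e., that
$\Lambda$ is maximal nonnegative. Likewise \eqref{E:sa} says that $\Lambda^\perp$ is neutral of
dimension $\frac12\dim\cB$, i.e., that $\Lambda$ is Lagrangian. The pair $(M,L)$ is reduced if and
only if $\cK\subseteq\Lambda$. This proves (ii), (iii), and all of (iv) except its last sentence.

Let $\kappa>0$, and let $\Lambda\supseteq\cK$ be Lagrangian or maximal nonnegative. Take $\cK'$ as
in \eqref{E:Witt}. By Lemma~\ref{L:red}, the subspace $\Lambda':=\Lambda^{\cK'}$ is of the same type
as $\Lambda$. From $\cK\subseteq\Lambda\subseteq\cK^\perp$ and \eqref{E:Witt} we get
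$\Lambda'\cap\cK^\perp=\Lambda\cap\cK'^\perp$ and $(\Lambda\cap\cK'^\perp)+\cK=\Lambda$. So
$T_{\Lambda'}=T_\Lambda$ by \eqref{E:reduce}. But $\Lambda'\subseteq\cK'^\perp$ does not contain
$\cK$.
\end{proof}

In the next proof one pair of coordinates carries all the weight and oscillates on very long blocks.
Between the blocks it is mixed with the other coordinates. Weak mixing preserves a boundary value at
infinity and strong mixing destroys it. Either kind prevents square summability for real $\nu$.

\begin{proof}[Proof of Theorem~\ref{T:real}]
Take $c=0$ and put $p_\pm:=q_\pm-n\in[0,n-1]$. Write $z=(x^0,\dots,x^{n-1},u^0,\dots,u^{n-1})$,
$z^l:=(x^l,u^l)$, and $\zeta^{l,\pm}:=(x^l\pm iu^l)/\sqrt2$. Then
\begin{equation}\label{E:zeta}
 |z|^2=\sum_l\big(|\zeta^{l,+}|^2+|\zeta^{l,-}|^2\big),\qquad
 i\,z^*\cJ z=\sum_l\big(|\zeta^{l,+}|^2-|\zeta^{l,-}|^2\big).
\end{equation}
For $l\ge1$ call the coordinate $\zeta^{l,\pm}$ \emph{weak} if $l\le p_\pm$, and \emph{strong}
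otherwise. Define the blocks $[s_j,t_j]$, $j\ge1$, by $s_1:=0$, $t_j:=s_j+2j\,16^j$, and
$s_{j+1}:=t_j+1$.

For $s_j\le k<t_j$ let $\Psi_k:=\diag(1/j,0,\dots,0)$. Let $\cS_k$ map $(x^0,u^0)$ to $(u^0,-x^0)$
and fix the other coordinates. If $f^0$ denotes the first entry of $f$, the equation
$\sL(z)_k=\Psi_kf_k$ reads
\begin{equation}\label{E:free}
 x^0_{k+1}=-u^0_k+f^0_k/j,\qquad u^0_{k+1}=x^0_k,\qquad z^l_{k+1}=z^l_k\quad(l\ge1).
\end{equation}
For $k=t_j$ let $\Psi_k:=0$, so that $z_{s_{j+1}}=\cS_{t_j}^{-1}z_{t_j}$. If $n=1$, let
$\cS_{t_j}:=I$. Otherwise let $l=l(j)\in[1,n-1]$ be congruent to $j$ modulo $n-1$. For each sign,
let $\cS_{t_j}^{-1}$ act by
\begin{equation}\label{E:mix}
 \begin{pmatrix}\zeta^{0,\pm}\\ \zeta^{l,\pm}\end{pmatrix}\mapsto
 \begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
 \begin{pmatrix}\zeta^{0,\pm}\\ \zeta^{l,\pm}\end{pmatrix},\qquad
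 \theta:=\begin{cases}\arcsin2^{-j},&\zeta^{l,\pm}\text{ weak},\\ \pi/2,&\zeta^{l,\pm}\text{ strong},\end{cases}
\end{equation}
and let it fix the other coordinates. By \eqref{E:zeta} this map is unitary and symplectic. So
\eqref{E:hyp} holds. If $p_+=p_-$, the same angle is used for both signs, and all coefficients are
real. Put
\[
 \eps_j(z):=\max\{|z^0_k|\mid s_j\le k\le t_j\}.
\]

\emph{Step 1: the form on $\cB_b$ has at most $p_+$ positive and $p_-$ negative squares.}
Let $z\in\cD$ and $\sL(z)=\Psi f$. By \eqref{E:free}, each of $x^0_k,u^0_k$ with $k\in[s_j,t_j]$ has
the form $x^0_{k'}$ or $-x^0_{k'}+f^0_{k''}/j$ with $k',k''\in[s_j,t_j)$. Therefore
\[
 \sum_j\eps_j(z)^2/j\le4\big(\|z\|^2+\|f\|^2\big)<\infty .
\]
Choose a finite-dimensional space $V\subseteq\cD$ with $\gamma_bV=\cB_b$. Let $\delta_j$ be the sum
of $\eps_j(z)^2+\dots+\eps_{j+n-1}(z)^2$ over a basis of $V$. Then $\sum_j\delta_j/j<\infty$, so
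$\delta_j\to0$ along a subsequence. At the point $k=s_{j+n-1}$, every strong coordinate equals minus
the value of $\zeta^{0,+}$ or $\zeta^{0,-}$ at some $t_{j'}$ with $j\le j'\le j+n-2$. Hence along
the subsequence $z^0_k$ and all strong coordinates of $z_k$ tend to zero, for every $z\in V$. By
\eqref{E:zeta}, the form $i(\cdot,\cdot)_\infty$ on $V$ is a limit of forms with at most $p_+$
positive and $p_-$ negative squares. These bounds pass to the limit.

\emph{Step 2: both bounds are attained.}
Let $z_0$ be any vector whose only nonzero coordinates are weak. Define $z$ and $f$ recursively by
$\sL(z)=\Psi f$, with
\[
 f^0_{s_j}:=j\,u^0_{s_j},\qquad f^0_{s_j+1}:=j\,x^0_{s_j},
\]
and all other entries of $f$ equal to zero. By \eqref{E:free}, $x^0_{s_j+1}=0$ and $z^0_k=0$ for
$s_j+2\le k\le t_j$. Consequently the strong coordinates remain zero, and \eqref{E:mix} multiplies
each weak coordinate it involves by $(1-4^{-j})^{1/2}$. Moreover, $|z^0_{s_{j+1}}|\le2^{-j}|z_0|$.
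The $j$-th block contributes at most $2j|z^0_{s_j}|^2\le2j\,4^{1-j}|z_0|^2$ to $\|z\|^2+\|f\|^2$, so
$z\in\cD$.

As $k\to\infty$, we have $z^0_k\to0$. Since $\prod_j(1-4^{-j})>0$, each weak coordinate converges to
a fixed positive multiple of its initial value. By \eqref{E:zeta}, the form $i(\cdot,\cdot)_\infty$
has inertia $(p_+,p_-)$ on the space of these sequences. With Step~1 and Lemma~\ref{L:inertia}(iii)
this gives $q^b_\pm=q_\pm$.

\emph{Step 3: real parameters.}
Suppose that $\nu\in\R$ and $0\ne z\in\cQ_b(\nu)$. Let $j\ge|\nu|$. By \eqref{E:free} with $f=\nu z$,
the quantity
\[
 |x^0_k|^2+|u^0_k|^2-(\nu/j)\re\big(\overline{x^0_k}\,u^0_k\big)
\]
is constant on $[s_j,t_j]$. It lies between $\frac12|z^0_k|^2$ and $\frac32|z^0_k|^2$. So any two
values of $|z^0_k|^2$ on this block differ by a factor of at most $3$. As \eqref{E:mix} is unitary,
$|z_{s_{j+1}}|^2\ge|z_{s_j}|^2/3$. Thus, for some $C>0$ and all large $j$,
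\begin{equation}\label{E:lower}
 |z_{s_j}|^2\ge C\,3^{-j}.
\end{equation}

On the other hand, $|x^0_k|^2+|x^0_{k+1}|^2=|z^0_{k+1}|^2$ inside a block. Grouping the terms in
pairs, we see that the $j$-th block contributes at least $16^j\eps_j(z)^2/3$ to $\|z\|^2$. Hence
$\eps_j(z)=O(4^{-j})$. If $n=1$, this already contradicts \eqref{E:lower}. If $n\ge2$, then
$\sin\theta\ge2^{-j}$ and the first row of \eqref{E:mix} give
\[
 |z^{l(j)}_{t_j}|\le2^j\big(\eps_j(z)+\eps_{j+1}(z)\big)=O(2^{-j}).
\]
The second row then gives $|z^{l(j)}_{s_{j+1}}|=O(2^{-j})$. Each $z^l$ with $l\ge1$ is mixed once in
every $n-1$ consecutive blocks and is constant otherwise. So $|z_{s_j}|^2=O(4^{-j})$, which again
contradicts \eqref{E:lower}. Thus $\cQ_b(\nu)=\{0\}$. In particular, $\cN\subseteq\cQ_b(0)=\{0\}$,
which is the strong Atkinson condition.
\end{proof}

The proof of Theorem~\ref{T:FK} rests on two lemmas. Let $A$ be a self-adjoint extension of $\Tmin$,
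and let $\nu\in\R$ belong to its resolvent set. Put
\[
 \cP(A):=\{(\psi^a,\psi^b)\in\cQ_a(\nu)\times\cQ_b(\nu)\mid(\gamma_a\psi^a,\gamma_b\psi^b)\in\Lambda(A)\}.
\]
Let $\cZ(A)$ be the space of all $z\in\pi^{-1}A$ such that $\sL(z)=\Psi(\nu z+f)$ with a finitely
supported $f$. Every such $f$ occurs, and $\cN\subseteq\cZ(A)$. If $f$ is supported in $[s,t)$, then
$z$ agrees for $k\le s$ with a solution $\psi^a$ of \Sys{\nu}, and for $k\ge t$ with a solution
$\psi^b$. We call $(\psi^a,\psi^b)$ the \emph{tails} of $z$. This pair belongs to $\cP(A)$.

\begin{lemma}\label{L:tails}
The space $\cP(A)$ has dimension $2n$ and consists of the tails of the elements of $\cZ(A)$. For
$z\in\cD$ we have $\pi z\in A$ if and only if $(\psi^a,z)_a=(\psi^b,z)_b$ for all
$(\psi^a,\psi^b)\in\cP(A)$.
\end{lemma}

\begin{proof}
The space $\Lambda(A)$ is neutral, and $(\psi,\chi)_k$ is constant for solutions $\psi,\chi$ of
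\Sys{\nu}. Hence any two pairs in $\cP(A)$ satisfy $(\psi^a,\chi^a)_c=(\psi^b,\chi^b)_c$. Thus
$\cP(A)$ is neutral for a nondegenerate form on $\C^{4n}$, and $\dim\cP(A)\le2n$.

Consider the map $(\psi^a,\psi^b)\mapsto\psi^a_c-\psi^b_c$ on the space of tails. By
\eqref{E:moment}, every solution $\chi$ of \Sys{\nu} satisfies
\[
 \chi_c^*\cJ(\psi^a_c-\psi^b_c)=\sum_k\chi_k^*\Psi_kf_k .
\]
This vanishes for all finitely supported $f$ only if $\chi\in\cN$. So the map has rank at least
$2n-\dim\cN$. Its kernel contains the pairs $(\chi,\chi)$ with $\chi\in\cN$. The space of tails
therefore has dimension at least $2n$, and it equals $\cP(A)$.

The operator $(A-\nu)^{-1}$ is bounded and the finitely supported sequences are dense. Hence
$\pi\cZ(A)$ is dense in $A$. The space $\Tmin\,\widehat+\,\pi\cZ(A)$ is closed, being a
finite-dimensional extension of $\Tmin$, so it equals $A$. Since $\cN\subseteq\cZ(A)$,
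Lemma~\ref{L:dual} gives $\gamma\cZ(A)=\Lambda(A)$. The boundary values of the pairs in $\cP(A)$
thus fill $\Lambda(A)=\Lambda(A)^\perp$, and the last claim follows from \eqref{E:corr}.
\end{proof}

From now on, let $[s_j,t_j)\supseteq\cI_0$ be an increasing sequence of finite intervals with union
$\cI$. Let $\cH_j\subseteq\cH$ be the Hilbert space, and $S_j$ the minimal relation, of the system
on $[s_j,t_j)$. Extension by zero shows that $S_j\subseteq S_{j+1}$ and $\bigcup_jS_j=T_0$.
Solutions on $[s_j,t_j]$ are identified with their continuations to $\cI^+$.

\begin{lemma}\label{L:conv}
Let $A_j$ be self-adjoint extensions of $S_j$ in $\cH_j$ with $\nu$ in their resolvent sets. If
$(A_j-\nu)^{-1}\tilde f\to(A-\nu)^{-1}\tilde f$ for every finitely supported $f$, then
$\cP(A_j)\to\cP(A)$.
\end{lemma}

\begin{proof}
All these spaces have dimension $2n$ by Lemma~\ref{L:tails}. So it suffices to approximate each
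$(\psi^a,\psi^b)\in\cP(A)$ by elements of $\cP(A_j)$. Let $z\in\cZ(A)$ have these tails, with
$\sL(z)=\Psi(\nu z+f)$. For large $j$ choose $z^j\in\cZ(A_j)$ with the same $f$. Then
$\chi^j:=z^j-z$ solves \Sys{\nu}, and the assumption gives
\[
 \sum_{k\in\cI_0}(\chi^j_k)^*\Psi_k\chi^j_k\to0 .
\]
By \eqref{E:I0}, this sum is the square of a norm on the finite-dimensional space of solutions
modulo $\cN$. We may subtract elements of $\cN$ from $z^j$ without leaving $\cZ(A_j)$. So we may
assume that $\chi^j_c\to0$. The tails $(\psi^a+\chi^j,\psi^b+\chi^j)$ of $z^j$ then converge to
$(\psi^a,\psi^b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FK}]
Let $S$ be the minimal relation on a finite interval $[s,t)\subseteq\cI$ with $s\le c\le t$. It
inherits the lower bound of $\Tmin$. By \eqref{E:finite} and Lemma~\ref{L:dual}, the space
$\Lambda(S_F)$ consists of the boundary values of the sequences $y$ in the maximal domain with
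$\tilde y=0$. Similarly, $\Lambda(S_K)$ consists of the boundary values of those with $\tau y=0$.
That is, $\Lambda(S_X)=R^X_{s,t}$. So $R^X_{s,t}$ is Lagrangian, and $\dim\cP^X_{s,t}(\nu)=2n$.

Assume first that (K) holds, or that (F) holds and $\Tmin\ge\mu$ with $\mu>\nu$. Then $\nu$ lies in
the resolvent sets of $A:=T_X$ and $A_j:=(S_j)_X$, and $\cP(A_j)=\cP^X_{s_j,t_j}(\nu)$. By
Lemmas~\ref{L:Gal} and~\ref{L:conv}, these spaces converge to $\cP(T_X)$. The sequence of intervals
was arbitrary, so $\cP^X(\nu)$ exists and equals $\cP(T_X)$. Lemma~\ref{L:tails} now gives
\eqref{E:FK}.

It remains to treat (F) when $\Tmin\ge\mu$ and $\mu\le\nu$. We reduce this case to the previous one
by changing finitely many coefficients. Choose $\nu'$ with $\nu<\nu'<\inf\sigma_{\rm ess}(T_F)$. Let
$E$ be the spectral projection of the operator part of $T_F$ for $(-\infty,\nu']$, extended by zero
on $\mul T_F$. It has finite rank. Let $P_j$ be the orthogonal projection onto $\cH_j$. Then
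$\eta_j:=\|E(I-P_j)\|\to0$. With $C:=2(\nu'-\mu)$, every $\{h,f\}\in T_F$ satisfies
\[
 \ip hf\ge\nu'\|h\|^2-(\nu'-\mu)\|Eh\|^2\ge(\nu'-C\eta_j^2)\|h\|^2-C\|P_jh\|^2 .
\]
Fix $j$ with $\nu'-C\eta_j^2>\nu$. Then $\Tmin+CP_j$ has a lower bound greater than $\nu$.

Replace $\cS_k$ by $\cS'_k:=(I+C\cJ\Psi_k)\cS_k$ for $s_j\le k<t_j$, and mark the objects of the new
system by a prime. Conditions \eqref{E:hyp} still hold, and for these $k$
\[
 \sL'(z)_k=\sL(z)_k+C\,\Psi_k\cS_kz_{k+1}.
\]
Thus $\sL'(z)_k\in\ran\Psi_k$ if and only if $\sL(z)_k\in\ran\Psi_k$. In that case
$\sL'(z)_k=\sL(z)_k+C\Psi_kz_k$ by \eqref{E:shift}. Hence $\cD$, $\cD_0$, and all $R^F_{s,t}$ are
unchanged, while $\Tmin'=\Tmin+CP_j$ and $\Tmax'=\Tmax+CP_j$. A bounded perturbation does not change
the space $\cF$ in \eqref{E:Fdef}. So $T'_F=T_F+CP_j$ and $(\pi')^{-1}T'_F=\pi^{-1}T_F$.

To a pair $(\psi^a,\psi^b)$ of solutions of \Sys{\nu} assign the pair of solutions of the new system
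that agree with $\psi^a$ for $k\le s_j$ and with $\psi^b$ for $k\ge t_j$. This is a fixed linear
isomorphism. For $s\le s_j$ and $t\ge t_j$ it maps $\cP^F_{s,t}(\nu)$ onto the corresponding space
of the new system. It also preserves square summability near each endpoint and both sides of
\eqref{E:FK}. The theorem holds for the new system by the case already treated, and therefore it
holds for the original one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C.~D. Ahlbrandt and A.~C. Peterson, \emph{Discrete Hamiltonian Systems: Difference
Equations, Continued Fractions, and Riccati Equations}, Kluwer, Dordrecht, 1996.

\bibitem{BHS} J. Behrndt, S. Hassi, and H. de Snoo, \emph{Boundary Value Problems, Weyl Functions,
and Differential Operators}, Birkh\"auser, Cham, 2020.

\bibitem{Bog} J. Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer, Berlin, 1974.

\bibitem{CZ15} S.~L. Clark and P. Zem\'anek, On discrete symplectic systems: associated maximal and
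minimal linear relations and nonhomogeneous problems, \emph{J. Math. Anal. Appl.} \textbf{421}
(2015), 779--805.

\bibitem{CdS} E.~A. Coddington and H.~S.~V. de Snoo, Positive selfadjoint extensions of positive
symmetric subspaces, \emph{Math. Z.} \textbf{159} (1978), 203--214.

\bibitem{Dyu} Yu.~M. Dyukarev, Deficiency numbers of symmetric operators generated by block Jacobi
matrices, \emph{Sb. Math.} \textbf{197} (2006), 1177--1203.

\bibitem{GW} A. Ghatasheh and R. Weikard, Spectral theory for systems of ordinary differential
equations with distributional coefficients, \emph{J. Differential Equations} \textbf{268} (2020),
2752--2801.

\bibitem{LM} M. Lesch and M. Malamud, On the deficiency indices and self-adjointness of symmetric
Hamiltonian systems, \emph{J. Differential Equations} \textbf{189} (2003), 556--615.

\bibitem{MZ} M. Marletta and A. Zettl, The Friedrichs extension of singular differential operators,
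\emph{J. Differential Equations} \textbf{160} (2000), 404--421.

\bibitem{Mog} V. Mogilevskii, Boundary relations and boundary conditions for general (not
necessarily definite) canonical systems with possibly unequal deficiency indices, arXiv:1109.2220.

\bibitem{RS} G. Ren and Y. Shi, Self-adjoint extensions for discrete linear Hamiltonian systems,
\emph{Linear Algebra Appl.} \textbf{454} (2014), 1--48.

\bibitem{RX} G. Ren and G. Xu, Friedrichs extensions for a class of singular discrete linear
Hamiltonian systems, arXiv:2311.08665.

\bibitem{SHZ} R. \v{S}imon Hilscher and P. Zem\'anek, Weyl--Titchmarsh theory for discrete
symplectic systems with general linear dependence on spectral parameter, \emph{J. Difference Equ.
Appl.} \textbf{20} (2014), 84--117.

\bibitem{Sun} J. Sun, On the self-adjoint extensions of symmetric ordinary differential operators
with middle deficiency indices, \emph{Acta Math. Sinica (N.S.)} \textbf{2} (1986), 152--167.

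\bibitem{WSZ} A. Wang, J. Sun, and A. Zettl, Characterization of domains of self-adjoint ordinary
differential operators, \emph{J. Differential Equations} \textbf{246} (2009), 1600--1622.

\bibitem{Z25} P. Zem\'anek, The Friedrichs extension of a class of discrete symplectic systems,
\emph{J. Spectr. Theory} \textbf{15} (2025), 223--244.

\bibitem{ZC16} P. Zem\'anek and S. Clark, Characterization of self-adjoint extensions for discrete
symplectic systems, \emph{J. Math. Anal. Appl.} \textbf{440} (2016), 323--350.

\bibitem{ZC22} P. Zem\'anek and S.~L. Clark, Discrete symplectic systems, boundary triplets, and
self-adjoint extensions, \emph{Dissertationes Math.} \textbf{579} (2022).

\end{thebibliography}

\end{document}
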